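\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pconv}{\xrightarrow{\mathbb{P}}}
\newcommand{\asconv}{\xrightarrow{\text{a.s.}}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}^{*}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tH}{\widetilde{H}}

\title{A short proof of the laws of large numbers for the taut string accompanying a Wiener process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lifshits and Podchishchailov that evaluates
\[
   \lim_{T\to\infty}\frac1T\int_0^T\varphi(\eta_T'(t))\,dt,
\]
where $\eta_T$ is the taut string in a strip of width $r$ around a Wiener process. Away from the ends of $[0,T]$, the derivative $\eta_T'$ coincides with a stationary process whose one-dimensional distribution follows from the gambler's ruin formula. The ergodic theorem then gives the limit. The same argument shows that convergence in probability holds for every convex $\varphi$, as those authors conjectured, and that a.s.\ convergence holds if $|\varphi(u)|\le Ce^{c|u|}$ with $c<r$.
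\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Taut strings}

Take two continuous functions on a compact interval, one strictly below the other, and fix a point between their graphs at each end of the interval. Among the absolutely continuous functions $h$ that join these points and stay between the two graphs, exactly one has a graph of minimal length. It is called the \emph{taut string}. The same function minimizes the energy $\int\varphi(h'(t))\,dt$ for every convex $\varphi$; see \cite{Grasmair} and \cite[Appendix]{Schertzer}. Only the minimality of length will be used below.

\subsection{Taut strings accompanying a Wiener process}

Let $W$ be a Wiener process. It is convenient to define it on the whole line, with $W_0=0$. Fix $r>0$. By \emph{the strip} we mean the set $\{(t,y):|y-W_t|\le r/2\}$; its \emph{upper} and \emph{lower boundaries} are the graphs of $W+r/2$ and $W-r/2$. Let $\eta_T$ be the taut string in the strip that joins $(0,0)$ to $(T,W_T)$. We study its energy per unit time,
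\[
   S_T(\varphi):=\frac1T\int_0^T\varphi(\eta_T'(t))\,dt,\qquad T\to\infty.
\]

Lifshits and Setterqvist \cite{LS} proved that for $\varphi(u)=u^2$ this quantity converges a.s.\ to a constant. Schertzer \cite{Schertzer} extended their result to locally bounded functions of power growth. To do so, he showed that the string has a renewal structure, built on the Neveu--Pitman decomposition of the Wiener path \cite{NP}. The limits were computed by Lifshits and Podchishchailov \cite{LP}. Put
\begin{equation}\label{eq:p}
   p(u):=r\,\frac{ru\coth(ru)-1}{\sinh^2(ru)},\quad p(0):=\frac r3,
   \qquad
   J(\varphi):=\int_\R\varphi(u)\,p(u)\,du.
\end{equation}
Their main theorem \cite[Theorem 1.1]{LP} has two parts. First, if $\varphi$ is convex and
\begin{equation}\label{eq:LPcond}
   \int_\R\varphi(u)e^{-2\lambda|u|}\,du<\infty\ \text{ for some }\lambda\in(0,r),
   \qquad\text{or}\qquad J(\varphi)=\infty,
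\end{equation}
then
\begin{equation}\label{eq:weak}
   S_T(\varphi)\pconv J(\varphi)
\end{equation}
and
\begin{equation}\label{eq:lower}
   \liminf_{T\to\infty}S_T(\varphi)\ge J(\varphi)\quad\text{a.s.}
\end{equation}
Second, if $\varphi$ is locally bounded, almost everywhere continuous and grows at most like a power of $|u|$, then
\begin{equation}\label{eq:strong}
   S_T(\varphi)\asconv J(\varphi).
\end{equation}

The proof in \cite{LP} rests on two substantial results: Schertzer's theorem and the law of large numbers of \L ochowski and Mi\l o\'s \cite{LM} for the truncated variation of a Wiener process with drift. To pass from truncated variation to the string, it smooths the minimizers of the variation, corrects their ends inside a wider strip, and then lets the width return to $r$. The last step is the reason for condition \eqref{eq:LPcond}.

We give a direct proof that needs none of these ingredients. Its tools are the gambler's ruin formula and Birkhoff's ergodic theorem, and it yields a stronger statement.

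\begin{theorem}\label{th:main}
Let $\varphi:\R\to\R$ be a locally bounded Borel function, and let $\Phi(u):=\sup_{|v|\le u}|\varphi(v)|$ for $u\ge0$.
\begin{enumerate}
\item[\rm(a)] If $J(|\varphi|)<\infty$, then \eqref{eq:weak} holds.
\item[\rm(b)] If
\begin{equation}\label{eq:growth}
   \int_0^\infty\Phi(u)\,u\,e^{-ru}\,du<\infty,
\end{equation}
then \eqref{eq:strong} holds.
\item[\rm(c)] If $\varphi$ is convex, then \eqref{eq:weak} and \eqref{eq:lower} hold, with $J(\varphi)\in(-\infty,+\infty]$.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem~\ref{th:main} contains the whole of \cite[Theorem 1.1]{LP}, since power growth implies \eqref{eq:growth}. An almost everywhere continuous function need not be Borel, but it lies between its lower and upper semicontinuous envelopes. These are Borel, agree almost everywhere, and inherit local boundedness and power growth. It is therefore enough to apply (b) to them.
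\end{rem}

\begin{rem}
Part (c) removes condition \eqref{eq:LPcond}, which confirms the conjecture in \cite[Remark 1]{LP}. Part (b) applies to $\varphi(u)=e^{cu}$ for $0<c<r$. By \cite[Theorem 1.2]{LP}, relation \eqref{eq:strong} fails for this function when $r<c<2r$. Thus $r$ is the critical exponential rate for the strong law.
\end{rem}

The idea is to compare the string with straight segments. A segment that crosses the strip from the upper boundary to the lower one bounds $\eta_T'$ from below by its own slope. A segment that crosses the other way bounds $\eta_T'$ from above. For a given time and slope, one of the two crossings exists a.s. Which one exists is decided by two independent ruin problems, one for the future of $W$ and one for its past. This identifies $\eta_T'$ with a stationary process and gives its distribution at the same time.

Several points of the argument have predecessors. The fact that a taut string is locally convex off the lower boundary and locally concave off the upper one is classical \cite{MvdG,DK}. In discrete time, Chatterjee \cite{Chatterjee} found a pointwise min--max formula for the slope of the string. Our Lemma~\ref{lem:cross} is a geometric relative of his bounds, and the maximal interval in the proof of Lemma~\ref{lem:bound} is a continuous version of his maximal plateau. That the string does not depend on $T$ away from its ends was shown by Schertzer \cite{Schertzer}. The variable $H_\mu$ in Section~\ref{sec:law} comes from the classical duality between absorbing and reflecting barriers \cite{Siegmund}. Finally, Faggionato \cite{Faggionato} obtained the expression \eqref{eq:F} by excursion theory and Palm calculus, as the probability that the origin lies on an upward $r$-slope of a Wiener process with drift. We do not rely on any of these results.

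Section~\ref{sec:segments} contains the geometric lemmas, and Section~\ref{sec:law} constructs the stationary process. Part (a) of Theorem~\ref{th:main} is proved in Section~\ref{sec:weak}, and parts (b) and (c) in Section~\ref{sec:strong}. One routine estimate and an example are left to Section~\ref{sec:aux}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Segments in the strip}\label{sec:segments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $T$ is fixed and $\eta:=\eta_T$. The first three lemmas hold for every continuous path $W$. We write $v^{\pm}:=\max\{\pm v,0\}$.

\subsection{Crossings}

A \emph{segment} is an affine function $\ell$ on an interval $[a,b]$ whose graph lies in the strip. It \emph{covers} $t$ if $a<t<b$. We call it a \emph{downcrossing} if it starts on the upper boundary and ends on the lower one, and an \emph{upcrossing} if it starts on the lower boundary and ends on the upper one. The slope of either kind of crossing may have any sign.

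\begin{lemma}\label{lem:convex}
If $\ell$ is a segment on $[a,b]\subset[0,T]$, then $(\eta-\ell)^+$ and $(\eta-\ell)^-$ are convex on $[a,b]$.
\end{lemma}

\begin{proof}
Suppose that the continuous function $g:=(\eta-\ell)^+$ is not convex. Then it exceeds one of its chords $k$ somewhere. Hence there are $s<u$ such that $g=k$ at $s$ and $u$, while $g>k\ge0$ on $(s,u)$. In particular $\eta=\ell+g$ on $(s,u)$, and by continuity on $[s,u]$. The affine function $\ell+k$ thus agrees with $\eta$ at $s$ and $u$. Between these points $\ell\le\ell+k<\eta$, so it stays in the strip. Replacing $\eta$ by $\ell+k$ on $[s,u]$ makes the string strictly shorter, which is impossible. The case of $(\eta-\ell)^-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:cross}
Let a segment $\ell$ of slope $\mu$ on $[a,b]\subset[0,T]$ cover a point $t$ at which $\eta$ is differentiable. If $\ell$ is a downcrossing, then $\eta'(t)\ge\mu$. If it is an upcrossing, then $\eta'(t)\le\mu$.
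\end{lemma}

\begin{proof}
For a downcrossing, the non-negative convex function $(\eta-\ell)^+$ vanishes at $a$, so it is non-decreasing. Likewise $(\eta-\ell)^-$ vanishes at $b$, so it is non-increasing. Their difference $\eta-\ell$ is therefore non-decreasing. The other case is symmetric.
\end{proof}

\subsection{A majorant for the derivative}

Near the ends of $[0,T]$ we only need an upper bound for $|\eta'|$. Define
\[
   M_t:=\max\Big\{1,\ \sup_{a<t<b}\frac{|W_b-W_a|-r/2}{b-a}\Big\},\qquad t\in\R.
\]

\begin{lemma}\label{lem:bound}
If $|W_T|\le T$, then $|\eta'(t)|\le M_t$ at every $t\in(0,T)$ where $\eta$ is differentiable.
\end{lemma}

\begin{proof}
If the string is off the lower boundary at a time $s\in(0,T)$, then it is convex near $s$. To see this, apply Lemma~\ref{lem:convex} to a short horizontal segment at a level strictly between $W_s-r/2$ and $\eta(s)$. Similarly, the string is concave near $s$ if it is off the upper boundary.

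By symmetry, it suffices to show that $\mu<\eta'(t)$ implies $\mu\le M_t$. The function $g(s):=\eta(s)-\mu s$ is convex or concave near $t$ and $g'(t)>0$, so $g$ increases in a neighborhood of $t$. Let $[a,b]\subset[0,T]$ be the largest interval around $t$ on which $g$ is non-decreasing. If $b<T$, then $\eta(b)=W_b-r/2$, for otherwise $g$ would be convex near $b$ and would remain non-decreasing beyond $b$. In the same way, $\eta(a)=W_a+r/2$ if $a>0$. Since $\eta=W$ at $0$ and $T$, we get
\[
   \mu(b-a)\le\eta(b)-\eta(a)\le
   \begin{cases}
      W_b-W_a-r/2, & [a,b]\ne[0,T],\\
      T, & [a,b]=[0,T].
   \end{cases}
\]
In both cases $\mu\le M_t$.
\end{proof}

The following elementary properties of $M$ are checked in Section~\ref{sec:M}.

\begin{lemma}\label{lem:M}
The function $t\mapsto M_t$ is a.s.\ locally bounded. Under condition \eqref{eq:growth}, $\E\,\Phi(M_0)<\infty$.
\end{lemma}

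%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distribution of the string's derivative}\label{sec:law}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The critical slope}

Let $\Q$ denote the set of non-zero rationals.

\begin{lemma}\label{lem:xi}
There is a Borel functional $\xi=\xi(W)$, distributed with density $p$, such that a.s.\ the following holds for all $\mu\in\Q$. If $\mu<\xi$, a downcrossing of slope $\mu$ covers $0$. If $\mu>\xi$, an upcrossing of slope $\mu$ covers $0$.
\end{lemma}

\begin{proof}
For $\mu\in\Q$, the processes
\begin{equation}\label{eq:X}
   X_s:=W_s-\mu s,\qquad \tX_s:=-W_{-s}-\mu s,\qquad s\ge0,
\end{equation}
are independent Wiener processes with drift $-\mu$. For $x\in(0,r)$, consider the line $\ell_x(s):=x-r/2+\mu s$. At time $s\ge0$ its height above the lower boundary is $x-X_s$. At time $-s$ its depth below the upper boundary is $r-x-\tX_s$. Since $X$ and $\tX$ are a.s.\ unbounded, the line meets the boundary of the strip on both sides of $0$. Moreover,
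\begin{itemize}
\item its first contact to the right of $0$ is with the lower boundary if and only if $X$ hits $x$ before $x-r$;
\item its first contact to the left of $0$ is with the upper boundary if and only if $\tX$ hits $r-x$ before $(r-x)-r$.
\end{itemize}

The property ``$X$ hits $x$ before $x-r$'' is preserved when $x$ or $\mu$ decreases. Let $H_\mu$ be the supremum of the $x\in(0,r)$ that have this property, with $H_\mu:=0$ if there are none. Define $\tH_\mu$ from $\tX$ in the same way. If $H_\mu+\tH_\mu>r$, choose $x$ with $r-\tH_\mu<x<H_\mu$. Then the part of $\ell_x$ between its two first contacts is a downcrossing that covers $0$. If $H_\mu+\tH_\mu<r$, any $x$ with $H_\mu<x<r-\tH_\mu$ gives an upcrossing that covers $0$.

The variables $H_\mu$ and $\tH_\mu$ are independent and identically distributed. Their law is given by the gambler's ruin formula, that is, by optional stopping of the martingale $e^{2\mu X_s}$:
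\begin{equation}\label{eq:ruin}
   \prob(H_\mu>x)=\prob(X\text{ hits }x\text{ before }x-r)
   =\frac{e^{-2\mu x}-e^{-2\mu r}}{1-e^{-2\mu r}},\qquad 0<x<r.
\end{equation}
(The middle term lies between $\prob(H_\mu>x)$ and $\prob(H_\mu\ge x)$ and is continuous in $x$, which justifies the first equality.) This law has a density, so a.s.\ $H_\mu+\tH_\mu\ne r$ for all $\mu\in\Q$. As $H_\mu+\tH_\mu$ is non-increasing in $\mu$, the variable
\[
   \xi:=\sup\{\mu\in\Q:\ H_\mu+\tH_\mu>r\}
\]
has the required crossing property.

It remains to find its distribution. Writing $v=r\mu$, we obtain from \eqref{eq:ruin}
\begin{equation}\label{eq:F}
\begin{aligned}
   F(\mu):=\prob(H_\mu+\tH_\mu>r)
   &=\int_0^r\frac{e^{2\mu x}-1}{e^{2v}-1}\cdot\frac{2\mu e^{-2\mu x}}{1-e^{-2v}}\,dx\\
   &=\frac{2v-1+e^{-2v}}{4\sinh^2v}
    =\frac12\Big(1-\coth v+\frac{v}{\sinh^2v}\Big).
\end{aligned}
\end{equation}
The last expression extends to a smooth function of $\mu\in\R$, with $F(-\infty)=1$, $F(+\infty)=0$ and
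\[
   F'(\mu)=r\,\frac{1-v\coth v}{\sinh^2v}=-p(\mu).
\]
Finally, $\prob(\xi>\mu)\le F(\mu)\le\prob(\xi\ge\mu)$ for all $\mu\in\Q$. Hence $\xi$ is a.s.\ finite and has density $p$.
\end{proof}

\subsection{The derivative away from the ends}

Let $\theta_tW:=W_{t+\cdot}-W_t$ and $\xi_t:=\xi(\theta_tW)$. Note that also $M_t=M_0(\theta_tW)$. The shifts $\theta_t$ preserve the law of $W$. They are mixing, hence ergodic, because increments over disjoint intervals are independent. Birkhoff's theorem \cite[Chapter 10]{Kallenberg} therefore states that
\begin{equation}\label{eq:birkhoff}
   \frac1T\int_0^Tf(\theta_tW)\,dt\asconv\E f(W)
\end{equation}
for every Borel functional $f$ with $\E|f(W)|<\infty$.

To apply Lemma~\ref{lem:cross}, we must keep the crossings inside $[0,T]$. Call an interval $[n,n+1]$, $n\in\mathbb{Z}$, a \emph{bend} if
\[
   |W_n-2W_{n+1/2}+W_{n+1}|>2r.
\]
The domain of a segment cannot contain a bend, since a segment has zero second difference and stays within $r/2$ of $W$. Different unit intervals are bends independently, with the same probability $\beta>0$. Let $\sigma$ be the right end of the first bend in $[0,\infty)$, and let $\tau_T$ be the left end of the last bend in $(-\infty,T]$. Then $\sigma<\infty$ a.s., $\tau_T=\tau_{\lfloor T\rfloor}$, and $\prob(n-\tau_n>k)=(1-\beta)^k$ for integers $n$ and $k\ge0$. The Borel--Cantelli lemma with $k=\lfloor\sqrt n\rfloor$ gives
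\begin{equation}\label{eq:tau}
   \tau_T/T\asconv1.
\end{equation}

\begin{theorem}\label{th:coincide}
With probability one, for every $T$ we have $\eta_T'(t)=\xi_t$ for almost all $t$ such that $\sigma<t<\tau_T$.
\end{theorem}

\begin{proof}
By Fubini's theorem, a.s.\ the crossing property of Lemma~\ref{lem:xi} holds for $\theta_tW$ for almost all $t$. Take such a $t\in(\sigma,\tau_T)$ at which $\eta_T$ is differentiable. Both $[0,t]$ and $[t,T]$ contain a bend, so every segment that covers $t$ has its domain in $[0,T]$. For $\mu\in\Q$, Lemma~\ref{lem:cross} now gives $\eta_T'(t)\ge\mu$ if $\mu<\xi_t$, and $\eta_T'(t)\le\mu$ if $\mu>\xi_t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak law of large numbers}\label{sec:weak}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(a)}]
Almost surely, $\sigma<\tau_T$ and $|W_T|\le T$ for all large $T$. For these $T$, Theorem~\ref{th:coincide} and Lemma~\ref{lem:bound} give
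\begin{equation}\label{eq:key}
   \Big|S_T(\varphi)-\frac1T\int_\sigma^{\tau_T}\varphi(\xi_t)\,dt\Big|
   \le\frac1T\int_0^\sigma\Phi(M_t)\,dt+\frac{Z_T}{T},
\end{equation}
where $Z_T:=\int_{\tau_T}^T\Phi(M_t)\,dt$. Since $\E|\varphi(\xi)|=J(|\varphi|)<\infty$, relations \eqref{eq:birkhoff} and \eqref{eq:tau} show that
\[
   \frac1T\int_\sigma^{\tau_T}\varphi(\xi_t)\,dt\asconv\E\,\varphi(\xi)=J(\varphi).
\]
The integral $\int_0^\sigma\Phi(M_t)\,dt$ is finite by Lemma~\ref{lem:M} and does not depend on $T$. So the first term on the right of \eqref{eq:key} tends to zero a.s. Finally, with $n=\lfloor T\rfloor$,
\[
   0\le Z_T\le\int_{\tau_n}^{n+1}\Phi(M_t)\,dt.
\]
The right-hand side is a.s.\ finite, and by stationarity its law does not depend on $n$. Hence $Z_T/T\pconv0$, and \eqref{eq:weak} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong law of large numbers}\label{sec:strong}
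%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(b)}]
Since $p(u)=O(|u|e^{-2r|u|})$ at infinity, condition \eqref{eq:growth} implies $J(|\varphi|)<\infty$. In the preceding proof, every limit except that of $Z_T/T$ was almost sure. Now $m:=\E\,\Phi(M_0)$ is finite by Lemma~\ref{lem:M}, so \eqref{eq:birkhoff} and \eqref{eq:tau} give
\[
   \frac{Z_T}{T}=\frac1T\int_0^T\Phi(M_t)\,dt-\frac1T\int_0^{\tau_T}\Phi(M_t)\,dt
   \asconv m-m=0.\qedhere
\]
\end{proof}

The statement about convex functions follows by truncation.

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(c)}]
A convex function $\varphi$ has an affine minorant. Hence $J(\varphi^-)<\infty$, and each function $\varphi_N:=\min\{\varphi,N\}$, $N=1,2,\dots$, grows at most linearly in absolute value. By part (b), a.s.\ for all $N$,
\[
   \liminf_{T\to\infty}S_T(\varphi)\ge\lim_{T\to\infty}S_T(\varphi_N)=J(\varphi_N).
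\]
Monotone convergence yields \eqref{eq:lower}. If $J(\varphi)=\infty$, then \eqref{eq:lower} implies \eqref{eq:weak}. Otherwise $J(|\varphi|)<\infty$, and part (a) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary computations}\label{sec:aux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Lemma~\ref{lem:M}}\label{sec:M}

Let $|t|\le K$ and $a<t<b$. By uniform continuity of $W$ on $[-K-1,K+1]$, there is a $\delta\in(0,1)$, independent of $t$, such that $|W_b-W_a|\le r/2$ whenever $b-a<\delta$. Also, a.s.\ there is a finite $C$ with $|W_s|\le C(1+|s|)$ for all $s$. For $b-a\ge\delta$ this gives
\[
   \frac{|W_b-W_a|}{b-a}\le C\,\frac{2+2K+(b-a)}{b-a}\le C\Big(1+\frac{2+2K}{\delta}\Big).
\]
Thus $M$ is bounded on $[-K,K]$.

Next, let $\mu\ge1$, and define $X$ and $\tX$ by \eqref{eq:X}. If $M_0>\mu$, then the inequality $\sup X+\sup\tX>r/2$ holds either for $W$ or for $-W$. The two suprema are independent and exponential with parameter $2\mu$ (let $r\to\infty$ in the ruin formula). Therefore
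\[
   \prob(M_0>\mu)\le2(1+r\mu)e^{-r\mu}=2r^2\int_\mu^\infty ue^{-ru}\,du.
\]
Since $\Phi$ is non-negative and non-decreasing, it follows that
\[
   \E\,\Phi(M_0)\le\Phi(1)+2r^2\int_1^\infty\Phi(u)\,ue^{-ru}\,du,
\]
which is finite under \eqref{eq:growth}. \qed

\subsection{Kinetic energy}

As an example, we recover the constant found in \cite{LP} for $\varphi(u)=u^2$. By \eqref{eq:F}, $F=-q'$ with $q(u):=u/(e^{2ru}-1)$. The density $p=-F'$ is even, so two integrations by parts give
\[
   J(\varphi)=4\int_0^\infty q(u)\,du=\frac1{r^2}\int_0^\infty\frac{y\,dy}{e^y-1}=\frac{\pi^2}{6r^2}.
\]

\begin{thebibliography}{99}

\bibitem{Chatterjee}
S.~Chatterjee. Minmax trend filtering: generalizations of total variation denoising via a local minmax/maxmin formula. Preprint, 2024, arXiv:2410.03041.

\bibitem{DK}
P.\,L.~Davies, A.~Kovac. Local extremes, runs, strings and multiresolution. \emph{Ann. Statist.} \textbf{29} (2001), 1--65.

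\bibitem{Faggionato}
A.~Faggionato. The alternating marked point process of $h$-slopes of drifted Brownian motion. \emph{Stochastic Process. Appl.} \textbf{119} (2009), 1765--1791; arXiv:0708.0128.

\bibitem{Grasmair}
M.~Grasmair. The equivalence of the taut string algorithm and BV-regularization. \emph{J. Math. Imaging Vision} \textbf{27} (2007), 59--66.

\bibitem{Kallenberg}
O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, New York, 2002.

\bibitem{LP}
M.\,A.~Lifshits, A.\,A.~Podchishchailov. Asymptotic distribution of the derivative of the taut string accompanying Wiener process. 2024, arXiv:2411.04690.

\bibitem{LS}
M.~Lifshits, E.~Setterqvist. Energy of taut strings accompanying Wiener process. \emph{Stochastic Process. Appl.} \textbf{125} (2015), 401--427.

\bibitem{LM}
R.~\L ochowski, P.~Mi\l o\'s. On truncated variation, upward truncated variation and downward truncated variation for diffusions. \emph{Stochastic Process. Appl.} \textbf{123} (2013), 446--474.

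\bibitem{MvdG}
E.~Mammen, S.~van de Geer. Locally adaptive regression splines. \emph{Ann. Statist.} \textbf{25} (1997), 387--413.

\bibitem{NP}
J.~Neveu, J.~Pitman. Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. In: \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. \textbf{1372}, Springer, 1989, 239--247.

\bibitem{Schertzer}
E.~Schertzer. Renewal structure of the Brownian taut string. \emph{Stochastic Process. Appl.} \textbf{128} (2018), 487--504.

\bibitem{Siegmund}
D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} \textbf{4} (1976), 914--924.

\end{thebibliography}

\end{document}
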